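# Azimuthal dependence of the scalar instability of Kerr black holes in quadratic dynamical Chern-Simons gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically how the scalar instability of a Kerr black hole in quadratic dynamical Chern-Simons gravity depends on the azimuthal index $m$. For every spin $0<a<M$ and every $m\neq0$, the critical coupling is proved to lie between two absolute multiples of $m^2M^3/a$, and growing modes exist at all couplings above the upper bound. For $a/M\le2\sqrt2/3\simeq0.943$, we obtain the exact large-$m$ asymptotics of the critical coupling, with a constant fixed by the horizon geometry. At strong coupling we count the growing modes and find the limiting frequency of the fastest one. Neither separation of variables nor numerical evolution is used.

## I. INTRODUCTION

General relativity is accurately tested in weak fields, but terms quadratic in the curvature may modify it near black holes (BHs). In dynamical Chern-Simons (dCS) gravity [1,2], the correction couples a scalar field to the Pontryagin density ${}^*RR$. If the coupling is quadratic in the field, the Kerr BH remains a solution and the curvature acts as a position-dependent mass squared. The same mechanism produces spontaneous scalarization in scalar-Gauss-Bonnet gravity [3,4].

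Gao, Huang and Liu [5] evolved scalar perturbations of Kerr in this theory numerically. For low values of $m$ they found an unstable region of parameter space, which was largest for $m=0$. For $m=1,2$ at $a=0.9M$, they also observed that the real part of the frequency approaches an $m$-dependent constant as the coupling increases. Myung and Zou [6] examined the onset for both signs of the coupling, and Doneva and Yazadjiev [7] constructed scalarized states in the decoupling limit. Axisymmetric thresholds were later computed for a massive field by Zhang [8] and for charged BHs by Chen *et al.* [9]. To our knowledge, the existence of nonaxisymmetric growing modes has not been proved, and no law for the dependence of the threshold on $m$ has been derived.

There are two obstacles: the equation does not separate, and for $m\ne0$ the mode problem is not self-adjoint. Mode stability without a potential was established by Whiting [10] and Shlapentokh-Rothman [11], and has been revisited in Refs. [12,13]. It survives sufficiently small short-range perturbations, but Moschidis [14] showed that even a nonnegative potential can destroy it. The sign of the effective mass squared therefore does not decide the question.

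In this paper we treat all $m$ and all subextremal spins. Let $\alpha_m$ be the infimum of the couplings at which the sector $m$ has a growing mode, let $r_+$ be the horizon radius, and put $\bar m=\max(1,|m|)$. We prove that
$$
\frac{\bar m^2r_+^6}{384M^4\min(5,\,36a/r_+)}\le\alpha_m\le C_0\frac{\bar m^2M^3}{a},\qquad 0<a<M, \tag{1}
$$
where $C_0$ is an absolute constant, and that every coupling above the upper bound is unstable. We also prove the sharp law
$$
\lim_{m\to\infty}\frac{\alpha_m}{m^2}=\Big[2\max_{r=r_+}g_{\phi\phi}\,|{}^*RR|\Big]^{-1},\qquad 0<\frac aM\le\frac{2\sqrt2}{3}. \tag{2}
$$

Sections II and III describe the model and the mode equation. Section IV derives the identity behind the stability bounds, Sec. V states and proves the results, and Sec. VI concludes. We take $G=c=1$. The letters $C,c$ denote positive constants that may change from line to line.

## II. THE MODEL AND ITS EFFECTIVE POTENTIAL

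The action is
$$
\int d^4x\sqrt{-g}\Big[\frac{R}{16\pi}-\frac12\nabla_\mu\Phi\nabla^\mu\Phi+\alpha\Phi^2\,{}^*RR\Big],
$$
where $\alpha$ is the dimensionful coupling called $\tilde\alpha$ in Ref. [5]. Around Kerr with $\Phi=0$, the scalar perturbation decouples and obeys [5]
$$
(\Box+2\alpha\,{}^*RR)\,\delta\Phi=0,\qquad {}^*RR=\frac{96aM^2r\cos\theta\,(3r^2-a^2\cos^2\theta)(r^2-3a^2\cos^2\theta)}{\rho^{12}}, \tag{3}
$$
with $\rho^2=r^2+a^2\cos^2\theta$. Equatorial reflection and complex conjugation allow us to assume $\alpha\ge0$ and $m\ge0$.

All derivations use units with $r_+=1$, so that $0<a<1$ and $2M=1+a^2$. We write
$$
x=r-1,\quad \delta=r-a^2,\quad \Delta=x\delta,\quad A=r^2+a^2,\quad A_+=1+a^2,\quad \Omega_H=a/A_+ .
$$
Put $s=a\cos\theta/r=\tan\psi$ and $v=96\alpha M^2/r_+^4$. The potential $V=2\alpha\rho^2\,{}^*RR$ satisfies
$$
V=\frac{v\,w(s)}{r^4},\qquad rV_r=-\frac{v\,w_1(s)}{r^4}, \tag{4}
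$$
where
$$
w=\frac{2s(3-s^2)(1-3s^2)}{(1+s^2)^5}=\sin6\psi\cos^4\psi,\qquad w_1=4w+sw'=(4\sin6\psi+6s\cos6\psi)\cos^6\psi .
$$
The trigonometric forms give
$$
|w|\le\min\Big(6|s|,\frac1{(1+s^2)^2}\Big),\qquad |w_1|\le\min\Big(30|s|,\frac{\sqrt{16+36s^2}}{(1+s^2)^3}\Big)\le4. \tag{5}
$$
Since $w(1/4)>7/8$, while $|w|\le0.81$ for $s\ge1/3$, the maximum $w_{\max}>7/8$ of $|w|$ is attained at some $s_p\in(0,1/3)$. For $0<s<1/\sqrt3$,
$$
-\frac{d^2\ln w}{d(\ln s)^2}=\frac{12s^2}{(3-s^2)^2}+\frac{12s^2}{(1-3s^2)^2}+\frac{20s^2}{(1+s^2)^2}>0. \tag{6}
$$

## III. MODE EQUATION ON THE KERR BACKGROUND

For $\delta\Phi=e^{-i\omega t+im\phi}u(r,\theta)$ in Boyer-Lindquist coordinates, Eq. (3) becomes
$$
\mathcal L(\omega)u\equiv\Big(-\partial_r\Delta\partial_r-\nabla_\theta^2+S^2-\frac{K^2}{\Delta}-V\Big)u=0. \tag{7}
$$
Here $\nabla_\theta^2=(\sin\theta)^{-1}\partial_\theta\sin\theta\,\partial_\theta$, $K=\omega A-am$ and $S=m/\sin\theta-a\omega\sin\theta$. Define
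$$
N=\frac{A^2}{\Delta}-a^2\sin^2\theta\ \ge\frac{3A^2}{4\Delta},\qquad \Omega=\frac{2Mar}{\Delta N},
$$
so that $\Omega$ is the frame-dragging angular velocity. Completing the square in $\omega$ gives
$$
\mathcal L=N\big[H_m-(\omega-m\Omega)^2\big],\qquad H_m=\frac1N\Big(-\partial_r\Delta\partial_r-\nabla_\theta^2+\frac{m^2\rho^4}{\Delta N\sin^2\theta}-V\Big). \tag{8}
$$
The function
$$
\Xi\equiv N(\Omega_H-\Omega)=\Omega_HA(r+1)/\delta+a(1-a\Omega_H\sin^2\theta) \tag{9}
$$
is positive, and comparable to $r^2$ at fixed spin. In particular $0<\Omega<\Omega_H$.

Unmarked integrals are over the exterior with measure $dr\sin\theta\,d\theta$. A *growing mode* is a nonzero solution of Eq. (7) with $\gamma\equiv\operatorname{Im}\omega>0$ and finite energy,
$$
\int\Big(\Delta|u_r|^2+|u_\theta|^2+\frac{m^2|u|^2}{\sin^2\theta}+N|u|^2\Big)<\infty. \tag{10}
$$
This is the condition of ingoing waves at the horizon and decay at infinity. Functions of compact radial support are dense in the energy space, and $H_m$ is self-adjoint in $L^2(N)$ with this form domain. Modes are smooth in the exterior by elliptic regularity.

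Let $\langle f\rangle_u$ be the mean of $f$ with weight $N|u|^2$. The imaginary and real parts of $\int\bar u\mathcal Lu=0$ give the familiar relations
$$
\operatorname{Re}\omega=m\langle\Omega\rangle_u,\qquad \gamma^2\le\langle V/N\rangle_u+m^2\Omega_H^2. \tag{11}
$$

For $\gamma>0$, the operator $\mathcal L(\omega)$ is Fredholm of index zero from the energy space to its dual. To see this, put $f=-i(\omega-m\Omega)$. Then $\operatorname{Re}f=\gamma$ and $\operatorname{Re}(\bar ff^2)=\gamma|f|^2$. Hence $\operatorname{Re}\int\bar f\bar u\mathcal Lu$ is coercive, apart from terms containing $V$ or $\nabla\Omega$. Those terms are compact because $V/N$ and $(\Delta\Omega_r^2+\Omega_\theta^2)/N$ vanish at both radial ends. Thus $\mathcal L(\omega)^{-1}$ exists and is holomorphic wherever there is no growing mode.

## IV. ANALYTICAL METHOD

We exclude growing modes with a radial current built from the ingoing null derivative inside a certain radius and the outgoing one outside it. The closest earlier argument is that of Hintz [15], who joins two such currents for the separated radial equation on Kerr-de Sitter. Weighted null multipliers also underlie the $r^p$ method of Dafermos and Rodnianski [16]. The version below handles a nonseparable potential directly at complex frequency.

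### A. A radial identity

Let $u$ be a growing mode with $m\ge1$. By Eq. (11), there is an $r_0>1$ such that $\operatorname{Re}\omega=am/A_0$, where $A_0=r_0^2+a^2$. Put $\kappa=r_0^2/A_0>1/A_+$ and $\varepsilon=\operatorname{sgn}(r-r_0)$. We use $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the angular inner product and norm at fixed $r$, and a prime for $\partial_r$.

The operator $\mathcal E=-\nabla_\theta^2+|S|^2$ is independent of $r$. It obeys
$$
\mathcal E\ge m^2B,\quad B\equiv\Big(\frac1{\sin\theta}-a\Omega_H\sin\theta\Big)^2,\qquad\text{and}\qquad \mathcal E\ge\kappa^2m^2+\tfrac{\sqrt3}{2}m. \tag{12}
$$
The first bound follows from $\operatorname{Re}\omega<m\Omega_H$. For the second, note that
$$
(\operatorname{Re}S)^2/m^2=\kappa^2+\cot^2\theta-(1-\kappa)^2\cos^2\theta\ge\kappa^2+\tfrac34\cot^2\theta,
$$
and expand $\|u_\theta-\frac{\sqrt3}2m\cot\theta\,u\|^2\ge0$.

Define
$$
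D=u_r-\frac{i\varepsilon K}{\Delta}u,\qquad n=\|u\|^2,\qquad e=\langle(\mathcal E-V)u,u\rangle,
$$
$$
I=\Delta\operatorname{Re}\langle u_r,u\rangle=\Delta\operatorname{Re}\langle D,u\rangle-\varepsilon\gamma An,\qquad G=\Delta^2\|D\|^2-\Delta e .
$$
Since $S^2=|S|^2-2i\gamma a\sin\theta\,S$, Eq. (7) reads, for $r\ne r_0$,
$$
(\Delta D)'=(\mathcal E-V-2i\gamma a\sin\theta\,S-i\varepsilon K')u-i\varepsilon KD .
$$
Using $\operatorname{Im}K=\gamma A$, we obtain $n'=2I/\Delta$ and
$$
\begin{aligned}
I'&=\Delta\|D\|^2+e+2\operatorname{Re}\langle i\varepsilon Ku,D\rangle+2\gamma^2\langle Nu,u\rangle,\\
G'&=-2\Delta\operatorname{Re}\langle i(2\gamma a\sin\theta\,S+\varepsilon K')u,D\rangle+2\varepsilon\gamma A(\Delta\|D\|^2+e)-\Delta'e+\Delta\langle V_ru,u\rangle .
\end{aligned} \tag{13}
$$

Choose real, locally Lipschitz functions $\eta(r)>0$ and $h(r)$, and set
$$
Y=(r^2-r_0^2)\eta,\quad \sigma=2r\eta,\quad \tau=\sigma-Y',\quad P=\Delta(\sigma+Y')-Y\Delta' .
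$$
The current $J=YG/\Delta+\sigma I+hn$ is continuous at $r_0$, because $Y(r_0)=0$. The weights satisfy $\sigma K-YK'=i\gamma\sigma A_0$, so Eq. (13) gives
$$
\begin{aligned}
J'={}&(P+2\gamma|Y|A)\|D\|^2+(\Delta\sigma'+2h-2\varepsilon\gamma\sigma A_0)\operatorname{Re}\langle D,u\rangle-4\gamma aY\operatorname{Re}\langle i\sin\theta\,Su,D\rangle\\
&+\Big(\tau+\frac{2\gamma|Y|A}{\Delta}\Big)e+Y\langle V_ru,u\rangle+\Big[h'-\varepsilon\gamma A\Big(\sigma'+\frac{2h}{\Delta}\Big)\Big]n+2\gamma^2\sigma\langle Nu,u\rangle .
\end{aligned} \tag{14}
$$
The third term is at least $-2\gamma|Y|\big(ar\|D\|^2+\frac ar\langle\mathcal Eu,u\rangle\big)$. If $P\ge0$, completing the square in $D$ yields
$$
J'\ge\Big(\mathfrak c-\frac{\mathfrak b^2}{\mathfrak a}\Big)n+\big\langle[\tau(\mathcal E-V)+YV_r]u,u\big\rangle+\frac{2\gamma|Y|A}{\Delta}\big\langle[(1-\ell)\mathcal E-V]u,u\big\rangle, \tag{15}
$$
where $\ell=a\Delta/(rA)$ and
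$$
\begin{aligned}
\mathfrak a&=P+2\gamma|Y|(A-ar)\ge P+\gamma|Y|A,\qquad \mathfrak b=\tfrac12\Delta\sigma'+h-\varepsilon\gamma\sigma A_0,\\
\mathfrak c&=h'-\varepsilon\gamma A(\sigma'+2h/\Delta)+\tfrac32\gamma^2\sigma A^2/\Delta .
\end{aligned}
$$
We have $\ell\le4/27$ because $\Delta\le(r-a)^2$, and $1-\ell\ge1/r$ because $\ell\le x/(2r)$. To estimate $\mathfrak b^2/\mathfrak a$ we use Cauchy's inequality in the form
$$
\Big(\sum b_i\Big)^2\Big/\sum a_i\le\sum b_i^2/a_i,\qquad a_i>0. \tag{16}
$$

### B. Boundary terms

**Lemma 1.** *Suppose that $\eta$ and $h$ are bounded near the horizon, and that $\eta=O(1/r)$ and $h=O(r)$ at infinity. If $J'\ge0$ almost everywhere, then $J\equiv0$.*

*Proof.* By Eq. (10), $J/r$ is integrable at infinity. Since $J$ is nondecreasing, $J\le0$.

Near the horizon $\varepsilon=-1$ and $e\ge\|Su\|^2-Cn$. The first term of $G'$ is at most $\gamma A\Delta\|D\|^2+C\Delta(\|Su\|^2+n)$. Hence $G'\le Cn$ for small $x$. As $G/\Delta$ is integrable, $G$ tends to zero along a sequence $r\to1$, and so
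$$
G(r)\le C\int_1^rn\,dr\le C\Delta(r)\int_1^r\frac n\Delta\,dr=o(\Delta).
$$
Since $Y<0$, it follows that $YG/\Delta\ge-o(1)$. The function $(\sigma I+hn)/\Delta$ is also integrable, so $\sigma I+hn$ tends to zero along a sequence. Thus $J(1^+)\ge0$. ∎

It therefore suffices to choose $\eta$ and $h$ so that the right side of Eq. (15) is at least $n$ times a function positive for $r\neq r_0$.

## V. RESULTS

### A. Stability at weak coupling

**Theorem 1.** *Let $0<a<M$ and $\mu=(\bar m\,r_+/2M)^2$. If a smooth real axisymmetric potential satisfies*
$$
|V|\le\mu/5,\qquad |V|+r|V_r|\le\mu, \tag{17}
$$
*then Eq. (7) has no growing mode with index $m$.*

By Eqs. (4) and (5), the dCS potential satisfies Eq. (17) when $v\min(5,36a/r_+)\le\mu$. This is the lower bound in Eq. (1).

*Proof.* For $m=0$, Hardy's inequality $\int\Delta|u_r|^2\ge\int x^2|u_r|^2\ge\frac14\int|u|^2$ gives $H_0\ge0$, which excludes growth.

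Let $m\ge1$. Since $\mu\le\kappa^2m^2$, Eq. (12) gives
$$
\mathcal E-|V|-r|V_r|\ge\tfrac{\sqrt3}2,\qquad (1-\ell)\mathcal E-V\ge\big(\tfrac45-\ell\big)\kappa^2+\tfrac{\sqrt3}2(1-\ell)>\tfrac12. \tag{18}
$$

*The region $r>r_0$.* Take $\eta=1/(2r)$ and $h=0$. Then $\sigma=1$, $\tau=Y/r$ and $\mathfrak b=-\gamma A_0$. Write $d=r-r_0\le x$ and $k=Y/d=(r+r_0)/(2r)\le1$. Since $(1-d/x)(1-d/\delta)\ge0$,
$$
\frac P\Delta=\frac{d-Y}{r}+k\Big(2-\frac dx-\frac d\delta\Big)\ge k\Big(1-\frac{d^2}{\Delta}\Big)\ge k^2-\frac{Y^2}{\Delta}\ge0 .
$$
The function $kA=(r+r_0)(r+a^2/r)/2$ is increasing, so $kA\ge A_0$. Therefore
$$
\mathfrak a\Big(\mathfrak c+\frac{\gamma YA}{\Delta}\Big)\ge\gamma^2A^2\,\frac{P+Y^2}{\Delta}\ge\gamma^2A_0^2=\mathfrak b^2 .
$$
Equations (15) and (18) now give $J'\ge\frac{\sqrt3}2\tau n$.

*The region $r<r_0$.* Take $\eta=\delta/2$ and $h=-x(r_0^2-r^2)/4$. Both are to be multiplied by the positive constant that makes $\eta$ continuous at $r_0$, and we suppress this common factor. Then
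$$
\sigma=r\delta,\quad \tau=\tfrac12(r_0^2-r^2),\quad Y=-\tau\delta,\quad P=2\Delta\sigma+\tau\delta^2,\quad h'=\tfrac12(xr-\tau).
$$
Apply Eq. (16) to the decompositions
$$
\mathfrak b=\big(\tfrac12\Delta\sigma'+\gamma\sigma A\big)+h+2\gamma r|Y|,\qquad \mathfrak a=2\Delta\sigma+\tau\delta^2+2\gamma|Y|(A-ar).
$$
Since $\Delta\sigma'^2/(8\sigma)=x(r+\delta)^2/(8r)\le xr/2$, this gives
$$
\frac{\mathfrak b^2}{\mathfrak a}\le\frac{xr}2+\frac{\gamma A\sigma'}2+\frac{\gamma^2\sigma A^2}{2\Delta}+\frac\tau4+\frac{2\gamma|Y|r^2}{A-ar}.
$$
Using $|h|\le|Y|/2$, we find
$$
\mathfrak c-\frac{\mathfrak b^2}{\mathfrak a}\ge-\frac34\tau-\frac{2\gamma|Y|A}{\Delta}\Big[\frac12+\frac{r^2\Delta}{A(A-ar)}\Big]. \tag{19}
$$

It remains to compare the bracket with the second bound in Eq. (18). Put $b=1-a/r$ and $\kappa_r=r^2/A\le\kappa$. From $\Delta\le r^2b^2$ and $A-ar\ge r^2b$, the bracket is at most $\frac12+b\kappa_r$, and $\ell\le b^2(1-b)\kappa_r$. The bound in Eq. (18) therefore exceeds the bracket by at least
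$$
\tfrac45\kappa_r^2+\tfrac{\sqrt3-1}{2}-\kappa_r\,(b+2b^2-2b^3).
$$
The first two terms sum to more than $1.08\kappa_r$ by the arithmetic-geometric mean inequality. On $[0,1]$ the cubic is largest at $b=(2+\sqrt{10})/6$, where it is below $1.07$. The difference is thus positive.

Since $|Y|\le r\tau$, we conclude that $J'\ge(\frac{\sqrt3}2-\frac34)\tau n$. Lemma 1 gives $u=0$. ∎

### B. Growing modes at strong coupling

For $m\neq0$, a negative eigenvalue of $H_m$ does not by itself imply instability, because $\Omega$ does not commute with $H_m$. We instead compare eigenvalue counts through a finite-rank determinant, in the spirit of the Markus-Matsaev theory of operator pencils [17]. Let $F=V/(\alpha N)=2\rho^2\,{}^*RR/N$.

**Theorem 2.** *(i) There is an absolute constant $C_0$ such that the sector $m$ has a growing mode whenever $0<a<M$ and $\alpha\ge C_0\bar m^2M^3/a$.*

*(ii) Fix the BH and let $\alpha/\bar m^2\to\infty$. For each $\lambda>0$, counting algebraic multiplicity,*
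$$
\frac1\alpha\,\#\{\omega:\operatorname{Im}\omega>\lambda\sqrt\alpha\}\longrightarrow\frac1{4\pi}\iint(F-\lambda^2)_+\,\frac{N\,dr\,d\theta}{\sqrt\Delta}. \tag{20}
$$

*(iii) The function $F$ has a unique maximum point $(r_F,\theta_F)$ in the exterior. In the same limit, the fastest growing modes with $m\ne0$ satisfy*
$$
\frac{\operatorname{Im}\omega}{\sqrt\alpha}\to\sqrt{F(r_F,\theta_F)},\qquad \frac{\operatorname{Re}\omega}{m}\to\Omega(r_F,\theta_F). \tag{21}
$$

*Proof.* Put $g=av$, which is comparable to $\alpha a/M^3$ with absolute constants. Consider any sequence with $g/\bar m^2\to\infty$ along which $a/r_+$ converges in $[0,1]$. Set
$$
\mathsf H=H_m/g,\qquad \mathsf B=m\Omega/\sqrt g,\qquad \varpi=\omega/\sqrt g .
$$
The mode equation is $[\mathsf H-(\varpi-\mathsf B)^2]u=0$, with $\mathsf H\ge-C$ and $\|\mathsf B\|\to0$.

*The self-adjoint count.* We have $|V|/g\le6r^{-5}$ and $N\ge3r^3/(4x)$. The region $V/g>\lambda^2N$ therefore lies in a fixed compact radial interval, on which the coefficients converge uniformly. Dirichlet-Neumann bracketing [18] in the $(r,\theta)$ plane gives
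$$
\frac1g\,\#\{\text{eigenvalues of }\mathsf H\text{ below }-\lambda^2\}\to\frac1{4\pi}\iint\lim\,(V/g-\lambda^2N)_+\frac{dr\,d\theta}{\sqrt\Delta}. \tag{22}
$$
The axis does not affect this formula. For the lower bound, use rectangles away from it, where the term in $m^2$ is $o(g)$. For the upper bound, drop that term. Polar caps of angle $\theta_0$ then contribute at most $C\sqrt g(1+\theta_0\sqrt g)$, by comparison with the Neumann Bessel problem.

*The comparison.* Let $T=-\mathsf H\,1_{\{\mathsf H<-\lambda^2\}}$. It is uniformly bounded and has rank $O(g)$, and $\mathsf H+T\ge-\lambda^2$. On any bounded domain with closure in $\operatorname{Im}\varpi>\lambda$, the function
$$
d_{\mathsf B}(\varpi)=\det\Big[1-T\big(\mathsf H+T-(\varpi-\mathsf B)^2\big)^{-1}\Big]
$$
is holomorphic for late terms of the sequence. Its zeros are the mode frequencies. For $\mathsf B=0$ it equals $d_0=\prod(1-E/\varpi^2)$, where $E$ runs over the eigenvalues counted in Eq. (22).

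The functions $g^{-1}\ln|d_{\mathsf B}|$ and $g^{-1}\ln|d_0|$ are subharmonic and locally uniformly bounded above. On compact sets off the imaginary axis, the matrix defining $d_0$ has a uniformly bounded inverse, and the matrix defining $d_{\mathsf B}$ differs from it by $o(1)$ in norm. On such sets both functions are bounded and their difference tends to zero.

We now use Theorem 4.1.9 of Ref. [19]. It states that subharmonic functions on a domain, locally uniformly bounded above, either tend locally uniformly to $-\infty$ or have a subsequence converging in $L^1_{\rm loc}$. Hence the difference tends to zero in $L^1_{\rm loc}$, including across the axis.

Taking Laplacians, the two zero-counting measures, divided by $g$, have the same limit. The scaled frequencies are bounded by Eq. (11), and the right side of Eq. (22) is continuous in $\lambda$. So Eq. (22) also counts the modes with $\operatorname{Im}\varpi>\lambda$. At fixed spin this is (ii).

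If (i) failed, there would be a sequence as above with no growing modes. But the right side of Eq. (22) is positive for small $\lambda$, for every limiting spin in $[0,1]$. This proves (i).

*The fastest mode.* Up to a constant, $F=w(s)/(r^4N)$, where
$$
r^4N=\frac{r^5(r^3+a^2r+2Ma^2)}{(r-1)(r-a^2)}+r^6s^2 .
$$
The function $F$ vanishes at both radial ends. A point with $|s|>1/\sqrt3$ cannot maximize it, since replacing $s$ by $s_p$ gives a larger value.

In the variables $(\ln r,\ln s)$, the region $r>1$, $0<s<1/\sqrt3$, $rs\le a$ is convex. There $\ln(r^4N)$ is convex, and strictly so in $\ln r$, while $\ln w$ is strictly concave in $\ln s$ by Eq. (6). The maximum is therefore unique.

Equations (20) and (11) give the first limit in Eq. (21). Equation (11) then forces $\langle F\rangle_u\to\max F$, so the normalized weight $N|u|^2$ concentrates at the maximum. The second limit follows from $\operatorname{Re}\omega=m\langle\Omega\rangle_u$. ∎

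Theorems 1 and 2 prove Eq. (1). Equation (21) accounts for the saturation of the real part observed in Ref. [5]: the fastest mode rotates with the local inertial frames at the maximum of $F$.

### C. Boundary of the unstable region at large $m$

With $z=\cos\theta$, the function $B$ in Eq. (12) is
$$
B(z)=\frac{(1+a^2z^2)^2}{A_+^2(1-z^2)}=\frac{\rho^2}{g_{\phi\phi}}\Big|_{r=1}.
$$
It increases with $|z|$ and exceeds $1/4$. Define
$$
\Lambda=\min_z\frac{B(z)}{|w(az)|},\qquad W=\frac{\Lambda w(s)}{r^4}.
$$
Equation (2) says that the critical value of $v$ is asymptotic to $\Lambda m^2$. It follows from the next statement.

**Theorem 3.** *Fix $0<a/M\le2\sqrt2/3$, that is, $a^2\le r_+^2/2$.*

*(i) For each $c_0\in(0,1)$ and all sufficiently large $m$, there is no growing mode when $v\le(1-c_0)\Lambda m^2$.*

*(ii) Let $\beta>\beta_*$, with $\beta_*$ given in Eq. (28). For all sufficiently large $m$ there is a growing mode at $v=\Lambda(m^2+\beta m)$, and $\omega-m\Omega_H$ converges to a number with positive imaginary part.*

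We first show that the horizon controls the potential everywhere.

**Lemma 2.** *Throughout the exterior, $|W|\le B/r^4$ and $|W|+xr|W_r|\le B$.*

*Proof.* The first claim is $\Lambda|w(az/r)|\le B(z/r)\le B(z)$. The second is $\Lambda(|w|+x|w_1|)\le r^4B(z)$, and by symmetry we may take $z>0$.

Suppose that $az\le1/3$. On $(0,1/3]$, the ratio $\nu=w_1/w$ decreases to $38/13$, and the right side of Eq. (6) is below $5$. Thus $f=s^4w$ satisfies $s^2f''/f>\nu(\nu-1)-5>0$. Comparing $f(rs)$ with the tangent line at $s$ gives
$$
w(s)+xw_1(s)\le r^4w(az)\le r^4B(z)/\Lambda .
$$

Suppose instead that $az>1/3$. Then $\Lambda w_{\max}\le B(s_p/a)\le B(z)$, so it suffices to prove $|w|+x|w_1|\le r^4w_{\max}$. If $s\ge0.3$, Eq. (5) gives $|w_1|<7/2<4w_{\max}$, and $1+4x\le r^4$. If $s<0.3$, then $x>1/9$ and $|w_1|<\frac{32}7w_{\max}$, while $1+\frac{32}7x\le1+4x+6x^2\le r^4$. ∎

*Proof of Theorem 3(i).* Let
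$$
q=r\Big|\frac{4r}{r^2-r_0^2}-\frac{\Delta'}{\Delta}\Big| .
$$
For $r<r_0$ we have $q\ge r/x$. For $r>r_0$, the inequalities $r_0>1$ and $\delta\ge x+\frac12$ give
$$
q\ge r\Big(\frac1x+\frac2{x+2}-\frac2{2x+1}\Big)=\frac{4x^3+7x^2+5x+2}{x(2x^2+5x+2)} .
$$
In both regions, since $\delta\ge r/2$,
$$
q\ge\max(1,1/x)\ge r^2/(4\Delta). \tag{23}
$$

Choose the weights by
$$
\eta'/\eta=-\varepsilon j/r,\qquad j=\min(L,\vartheta q),\qquad h=k_0Y,\qquad k_0=26L^2,
$$
with constants $L\ge2$ and $\frac12<\vartheta<1$. Then $\frac12\le j\le L$. As $q\to2$ at infinity, Lemma 1 applies. Introduce
$$
y=\frac{|r^2-r_0^2|}{2r^2},\qquad \tilde y=\frac{yr}{\sqrt\Delta}\ge y,\qquad \Gamma=\frac{\gamma A}{\sqrt\Delta}.
$$
In these variables $|Y|=\sigma ry$, $\tau=\sigma yj$ and $\gamma|Y|A/\Delta=\sigma\Gamma\tilde y$.

We first estimate the last two terms of Eq. (15). By Eq. (23), $1/j\le x+L^{-1}+\vartheta^{-1}-1$. Lemma 2, together with $r|W_r|\le4\Lambda$ and $\mathcal E\ge m^2B$, gives
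$$
\begin{aligned}
\tau(\mathcal E-V)+YV_r&\ge\tau m^2\big[c_0B-4\Lambda(L^{-1}+\vartheta^{-1}-1)\big],\\
(1-\ell)\mathcal E-V&\ge c_0(1-\ell)m^2B .
\end{aligned}
$$
The second line uses $1-\ell\ge r^{-4}$. Fix $L$ and $\vartheta$ so that the bracket is at least $c_0/8$. The last two terms of Eq. (15) then sum to at least $c_0m^2\sigma(y+\Gamma\tilde y)n/16$.

It remains to prove that
$$
\mathfrak c-\mathfrak b^2/\mathfrak a\ge-C\sigma(y+\Gamma\tilde y), \tag{24}
$$
with $C$ independent of $m$, $\omega$ and $r$. Put
$$
p=\frac{P}{\sigma\Delta}=2-yj-\varepsilon yr\frac{\Delta'}\Delta=y(q-j).
$$
Equation (23) gives $p\ge cy$ and $p\ge c\tilde y^2/y$. Also $p\ge1-(L+2)y$, since $yr\le x$ when $r>r_0$. The coefficients satisfy
$$
\frac{\mathfrak a}{\sigma\Delta}\ge p+\Gamma\tilde y,\qquad \frac{|\mathfrak b|}{\sigma\sqrt\Delta}\le L+k_0\tilde y+(1+2y)\Gamma,
$$
$$
\frac{\mathfrak c}{\sigma}\ge k_0(1-Ly)-2L\Gamma-2k_0\Gamma\tilde y+\tfrac32\Gamma^2 .
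$$

Fix $y_0>0$ so small that $p\ge\frac12$ and $5(1+2y)^2/(4p)\le\frac43$ whenever $y\le y_0$. In that range, apply Eq. (16) with denominators $p/10$, $p/10$ and $4p/5$:
$$
\frac{\mathfrak b^2}{\sigma\mathfrak a}\le20L^2+Cy+\tfrac43\Gamma^2 .
$$
Since $\Gamma^2/6-2L\Gamma\ge-6L^2$, Eq. (24) follows from the choice of $k_0$.

For $y\ge y_0$, use the denominators $p/2$, $p/2$ and $\Gamma\tilde y$:
$$
\frac{\mathfrak b^2}{\sigma\mathfrak a}\le\frac{2L^2}p+\frac{2k_0^2\tilde y^2}{p}+\frac{(1+2y)^2\Gamma}{\tilde y}\le C(y+\Gamma\tilde y).
$$
Here also $2L\Gamma\le C\Gamma\tilde y$, so Eq. (24) holds again.

For large $m$ we thus have $J'\ge\sigma yn$, and Lemma 1 gives $u=0$. ∎

*Proof of Theorem 3(ii).* We construct a mode concentrated at one latitude of the horizon. The argument is a non-self-adjoint version of the semiclassical harmonic approximation [20]. Write $\omega=m\Omega_H+i\zeta$ with $\operatorname{Re}\zeta>0$. Then
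$$
\mathcal L=-\partial_r\Delta\partial_r-\nabla_\theta^2+m^2U-\beta mW-2i\zeta m\Xi+\zeta^2N,\qquad U=B-W-\frac{\Omega_H^2x(r+1)^2}{\delta}. \tag{25}
$$

*The well.* For $0<az<1/\sqrt3$, the function $\ln[w(az)/B(z)]$ has negative second derivative in $\ln z$, by Eq. (6) and the convexity of $\ln B$. Values with $|az|>1/\sqrt3$ give a smaller $|w|/B$ than $az=s_p$. On the horizon, therefore, $U\ge0$ has a single zero $\theta_*\in(0,\pi/2)$, and there $U_2\equiv\frac12U_{\theta\theta}>0$.

At this point $\Lambda w=B$ and $\Lambda sw'=zB_z>0$. Hence
$$
U_1\equiv U_r=4B+zB_z-\frac{4a^2}{A_+^2\delta_+}>0,\qquad \delta_+=1-a^2,
$$
because $B>A_+^{-2}$ and $a^2\le\delta_+$. In a fixed neighborhood of the horizon it follows that
$$
U\ge c\,[x+(\theta-\theta_*)^2]. \tag{26}
$$

*The limiting problem.* Put $X=mx$ and $\xi=\sqrt m(\theta-\theta_*)$. On compact subsets of $X>0$, the coefficients of $\mathcal L/m$ converge to those of
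$$
\mathcal L_\infty=-\delta_+\partial_XX\partial_X+\frac{\zeta^2A_+^2}{\delta_+X}+U_1X-\partial_\xi^2+U_2\xi^2-\beta W_*-2i\zeta\Xi_*,
$$
where a star denotes the value at $(1,\theta_*)$.

Expand in Hermite functions of $\xi$. A radial factor of finite energy is $X^{\zeta A_+/\delta_+}e^{-\sqrt{U_1/\delta_+}X}$ times a Kummer function, and decay forces that function to be a polynomial. Thus $\mathcal L_\infty$ has a finite-energy kernel exactly when
$$
2\zeta\Big(A_+\sqrt{U_1/\delta_+}-i\Xi_*\Big)=\beta W_*-(2n_1+1)\sqrt{U_1\delta_+}-(2n_2+1)\sqrt{U_2} \tag{27}
$$
for some integers $n_1,n_2\ge0$. The root $\zeta_0$ with $n_1=n_2=0$ has positive real part if
$$
\beta>\beta_*\equiv\big(\sqrt{U_1\delta_+}+\sqrt{U_2}\big)/W_* . \tag{28}
$$
Take a small closed disk about $\zeta_0$ that lies in $\operatorname{Re}\zeta>0$ and contains no other root.

*An estimate on its boundary.* Define
$$
\|u\|_m^2=\int(N+mr^2)|u|^2,\qquad \|f\|_{m,*}^2=\int\frac{|f|^2}{N+mr^2}.
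$$
We claim that, for all large $m$ and all $\zeta$ on the boundary circle,
$$
\|u\|_m\le C\|\mathcal Lu\|_{m,*}. \tag{29}
$$
Otherwise there is a sequence with $m\to\infty$, $\|u\|_m=1$, $\|\mathcal Lu\|_{m,*}\to0$ and $\zeta$ convergent. Let $\chi(r)$ be a cutoff equal to one near the horizon and supported where Eq. (26) holds.

The imaginary part of $\int\bar u\mathcal Lu$, together with Eq. (9), gives $m\int r^2|u|^2\le C\int N|u|^2+o(1)$. Since $N\le\chi^2N+Cr^2$ and $\int r^2|u|^2\le1/m$, this implies
$$
1\le C\int\chi^2N|u|^2+o(1). \tag{30}
$$
Next take the real part of $\bar\zeta\int\chi^2\bar u\mathcal Lu$. The term in $\Xi$ drops out, and the cutoff term is absorbed by Cauchy's inequality. We obtain
$$
\int\chi^2\big(\Delta|u_r|^2+|u_\theta|^2+m^2U|u|^2+N|u|^2\big)\le Cm\int\chi^2|u|^2+o(1). \tag{31}
$$
The right side is bounded, and Eq. (30) shows that $m\int\chi^2|u|^2\ge c$.

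For $Q>1$, the part of this last integral where $X+\xi^2>Q$ is at most $C/Q$, by Eqs. (26) and (31). So is the part where $X<1/Q$, because $N\ge cm/X$. By Rellich's theorem, a subsequence of $m^{-1/4}\chi u$, viewed in the variables $(X,\xi)$, converges to a nonzero finite-energy solution of $\mathcal L_\infty\hat u=0$. This contradicts the choice of the circle and proves Eq. (29).

*Existence.* Suppose the disk contains no mode frequency for arbitrarily large $m$. By Sec. III, $\mathcal L^{-1}$ is then holomorphic in the disk, and the maximum principle extends Eq. (29) to $\zeta_0$. Applying it to rescaled test functions and letting $m\to\infty$ gives
$$
\iint(1+X^{-1})|\hat u|^2\,dX\,d\xi\le C\iint\frac{|\mathcal L_\infty(\zeta_0)\hat u|^2}{1+X^{-1}}\,dX\,d\xi
$$
for every smooth $\hat u$ of compact support in $X>0$.

Take the kernel element at $\zeta_0$ and cut it off at $X\sim1/Q$ and at $X+\xi^2\sim Q$. The right side is $O(Q^{-2A_+\operatorname{Re}\zeta_0/\delta_+})$, whereas the left side has a positive limit. This is a contradiction. Since the disk can be taken arbitrarily small, there are growing modes with $\omega-m\Omega_H\to i\zeta_0$. ∎

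The constant in Eq. (2) equals $r_+^4\Lambda/(96M^2)$, so it requires only a minimization in one variable. For slow rotation $\cos\theta_*\to1/\sqrt3$, and the constant is asymptotic to $\sqrt3M^3/(12a)$.

## VI. CONCLUSIONS

We have proved that every azimuthal sector of every rotating subextremal Kerr BH becomes unstable in quadratic dCS gravity. The threshold is of order $\bar m^2M^3/a$, uniformly from slow rotation up to extremality. For $a/M\le2\sqrt2/3$, its large-$m$ coefficient is given exactly by Eq. (2), and the modes constructed near onset almost corotate with the horizon. At strong coupling the fastest mode sits outside the horizon and rotates at the local frame-dragging rate.

The lower bound in Eq. (1) is at least $\bar m^2M^3/(13824a)$. Hence there is an absolute $m_0$ such that $\alpha_m>\alpha_0$ for all $|m|\ge m_0$ and all subextremal spins. This establishes the ordering observed in Ref. [5] apart from finitely many sectors.

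Several questions remain. We have not proved that ordering for $|m|<m_0$, our argument gives no value for $C_0$, and Eq. (2) is not claimed above $a/M=2\sqrt2/3$. The stability statements exclude exponentially growing modes, and do not address real frequencies or decay. All results concern the linear equation (3), so they leave open the nonlinear end state and the validity of the effective theory discussed in Ref. [5].
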